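\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Partial mass concentration for fast diffusion\\ with non-local aggregation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_t\rho=\Delta\rho^m+\diver(\rho\nabla(V+W*\rho))$ with $0<m<1$, in a ball and in $\Rd$. Using viscosity solutions of the equation for the mass, Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro showed that, for suitable potentials, the long-time limits of radial solutions have the form $\alpha\delta_0+\widehat\rho\,dx$. We give an elementary proof. At well-chosen times the flux tends to zero in $L^1$. For radial functions this forces uniform convergence, away from the origin, to a solution of a first-order ordinary differential equation, which we integrate. One explicit barrier shows that $\widehat\rho$ does not vanish. The argument needs neither a sign condition on the drift nor compactly supported potentials, and it also yields the formula for $\widehat\rho$ in $\Rd$.
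\end{abstract}

\section{Introduction}

The aggregation-diffusion equation
\begin{equation}\label{eq:Rd}
\frac{\partial\rho}{\partial t}=\Delta\rho^m+\diver\big(\rho\nabla(V+W*\rho)\big)
\end{equation}
describes a density $\rho\ge0$ that diffuses, is confined by a potential $V$, and interacts with itself through an even kernel $W$. We refer to \cite{GC24} for its origins and for the different diffusion regimes. Throughout this paper $0<m<1$. The equation dissipates the free energy
\[
-\frac1{1-m}\int\rho^m+\int V\rho+\frac12\iint W(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
The first term is sublinear, so concentrating mass at a point has a finite cost.

For homogeneous interaction kernels, Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH19} showed that minimisers consist of an integrable function and possibly a Dirac mass. Carrillo, Delgadino, Frank and Lewin \cite{CDFL22} found cases where the Dirac mass is present. For the evolution with $W=0$, Carrillo, G\'omez-Castro and V\'azquez \cite{CGV22} proved that it can form in infinite time. Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG} then treated $W\ne0$ and general bounded radial data. Their main result is that, under suitable assumptions on the potentials, the limits of $\rho$ along sequences $t_n\to\infty$ are stationary and of the form
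\[
\widehat\mu=\big(\|\rho_0\|_{L^1}-\|\widehat\rho\|_{L^1}\big)\delta_0+\widehat\rho\,dx .
\]

The obstacle is that weak convergence of $\rho$ does not identify the limit of $\rho^m$. The proof in \cite{CFG}, the only one we know of, turns to the second-order equation satisfied by the mass of $\rho$ in balls. Compactness comes from DiBenedetto's H\"older estimates for singular parabolic equations, and the limit is a viscosity solution by stability. Its regularity then has to be recovered. When the limiting drift has a sign, this is done with results of Ishii and of Caffarelli and Cabr\'e. When the potentials have compact support in a ball, it is done with inf- and sup-convolutions, Alexandrov's theorem and a strong maximum principle.

We show that none of these tools is needed if one works with the flux
\[
J=\nabla\rho^m+\rho\nabla(V+W*\rho)
\]
at a single time in each interval $[t_n,t_n+1]$. The proof has three steps.
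\begin{itemize}
\item By dissipation of energy, these times can be chosen so that $J\to0$ in $L^1$.
\item For radial functions, the definition of $J$ is a first-order ordinary differential equation for $\rho^m$. It gives uniform convergence away from the origin, and the limit equation can be integrated explicitly.
\item A stationary barrier prevents the whole mass from reaching the origin.
\end{itemize}

The ingredients have precedents. The use of the dissipation to control the oscillation in time in $W^{-1,1}$ is taken from \cite{CFG}. Selecting times of small dissipation is the usual LaSalle argument; see \cite{CGW23} for gradient flows of measures. The closest application we know is by Hopf \cite[Section 5.1]{Hop24}, who identifies in this way the limit, with its Dirac mass, for a Fokker--Planck equation with superlinear drift. That paper also obtains radial profiles from an ordinary differential equation. A one-dimensional model with sublinear diffusion and concentration is studied in \cite{FLST12}. Comparison of radial mass functions is classical \cite{JL92,KY12,CGV22}. Our contribution is to observe that for \eqref{eq:Rd} the $L^1$ smallness of the flux already gives all the compactness and regularity required, and to supply a barrier that uses only a bound on the non-local drift.

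\section{Main results}

We write $\rho_t=\rho(t,\cdot)$ and $M_0=\|\rho_0\|_{L^1}$. The open ball of radius $r$ centred at the origin is $B_r$. A radial function is identified with its profile, in the variable $r=|x|$ or in the volume variable $v=|B_r|$. Statements of \cite{CFG} are numbered as in the arXiv version of April 2023. None of them is used in our proofs.

\subsection{The problem in a ball}

As in \cite{CFG}, we allow a general kernel $K$ and put
\[
\Upsilon[\mu](x)=V(x)+\int K(x,y)\,d\mu(y),\qquad J=\nabla\rho^m+\rho\nabla\Upsilon[\rho].
\]
The problem is
\begin{equation}\label{eq:ball}
\partial_t\rho=\diver J\ \text{ in }B_R,\qquad J\cdot\nu=0\ \text{ on }\partial B_R,\qquad \rho(0,\cdot)=\rho_0 ,
\end{equation}
and our standing assumption is
\begin{equation}\tag{A0}\label{A0}
\begin{gathered}
0\le\rho_0\in L^\infty(B_R),\qquad M_0>0,\qquad 0\le V\in C^1(\overline{B_R}),\\
0\le K\in C^1(\overline{B_R}\times\overline{B_R}),\qquad K(x,y)=K(y,x).
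\end{gathered}
\end{equation}
We call the data \emph{radial} if $\rho_0$ and $V$ are radial and $K(Qx,Qy)=K(x,y)$ for every orthogonal matrix $Q$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:ball} is a non-negative $\rho\in C([0,\infty);L^1(B_R))$ with initial value $\rho_0$, such that $\rho\in L^\infty((0,T)\times B_R)$ and $\rho^m\in L^2(0,T;H^1(B_R))$ for every $T$, and
\begin{equation}\label{eq:weak}
\int_{B_R}\varphi\,(\rho_t-\rho_s)=-\int_s^t\!\int_{B_R}J\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H^1(B_R),\ s,t\ge0 .
\end{equation}
\end{definition}

Solutions conserve mass. The strong solutions of \cite[Definition 2.1]{CFG} are solutions in this sense. Hypothesis (H0) of that paper amounts to \eqref{A0} together with
\begin{equation}\tag{A1}\label{A1}
V,K\in W^{2,\infty},\qquad \nabla V(x)\cdot\nu(x)=\nabla_xK(x,y)\cdot\nu(x)=0\quad\text{for }x\in\partial B_R .
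\end{equation}
For completeness, we prove the following in Appendix \ref{app:wp} by standard arguments.

\begin{proposition}\label{prop:wp}
Under \eqref{A0} there is at most one solution. In particular, it is radial if the data are. If \eqref{A1} also holds, a solution exists.
\end{proposition}

Given $t_n\to\infty$ and a measure $\widehat\mu$, we set, for $t\in[0,1]$ and $v=|B_r|$,
\[
\rho^{[n]}_t=\rho_{t_n+t},\qquad M^{[n]}(t,v)=\int_{B_r}\rho^{[n]}_t,\qquad \widehat M(v)=\widehat\mu(B_r),\qquad R_v=|B_R|.
\]
Thus $\widehat M$ is non-decreasing, $\widehat M(0)=0$, and $\widehat M$ is the distribution function of $\widehat\mu$ in the variable $v$. The stationary form of the mass equation of \cite{CFG} is
\begin{equation}\label{eq:mass}
\frac{\partial^2\widehat M}{\partial v^2}+\frac1m\Big(\frac{\partial\widehat M}{\partial v}\Big)^{2-m}\,\frac{\partial\Upsilon[\widehat\mu]}{\partial v}=0 .
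\end{equation}
We use the norm $\|\mu\|_{W^{-1,1}(B_R)}=\inf\{\|F\|_{L^1(B_R)}:\mu=\diver F\text{ in }B_R\}$.

\begin{theorem}[Partial mass concentration in $B_R$]\label{th:ball}
Assume \eqref{A0}, let $\rho$ be a solution of \eqref{eq:ball}, and let $t_n\to\infty$. There are a subsequence and a non-negative measure $\widehat\mu$ on $\overline{B_R}$, of mass $M_0$ and independent of $t$, such that
\begin{equation}\label{eq:conv}
\rho^{[n]}\to\widehat\mu\quad\text{in }C([0,1];W^{-1,1}(B_R)).
\end{equation}
If the data are radial, then the following also hold.
\begin{enumerate}
\item We have $\widehat\mu=\alpha\delta_0+\widehat\rho\,dx$ with $0\le\alpha<M_0$. The function $\widehat\rho$ is integrable and strictly positive, and for some $h\in\R$
\begin{equation}\label{eq:profile}
\widehat\rho(x)=\Big(h+\tfrac{1-m}m\,\Upsilon[\widehat\mu](x)\Big)^{-\frac1{1-m}}<\infty\qquad\text{for }x\in\overline{B_R}\setminus\{0\}.
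\end{equation}
\item $M^{[n]}\to\widehat M$ in $C_{loc}([0,1]\times(0,R_v])$ and pointwise in $[0,1]\times[0,R_v]$. Moreover $\widehat M\in C^2((0,R_v])$, $\partial_v\widehat M=\widehat\rho>0$ on $(0,R_v]$, and $\widehat M$ solves \eqref{eq:mass} classically, hence in the viscosity sense.
\item If $V$ and $K$ have compact support, then $\widehat M$ is affine near $R_v$ and $h=(\partial_v\widehat M(R_v))^{m-1}>0$.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:ball}. It contains Theorems 2.4, 2.6 and 2.10 and Proposition 2.9 of \cite{CFG}.

\begin{remark}
Two comments on \cite[Theorem 2.10]{CFG} are in order. Its formula is printed with $d\widehat\rho$ in the interaction term, but its proof uses the whole measure $\widehat\mu$, as we do in \eqref{eq:profile}. Also, the inequality $\partial_v\widehat M(R_v)>0$ is obtained there from \cite[Lemma 5.15]{CFG}, which supposes $\alpha<M_0$. Here this is proved, by Lemma \ref{lem:barrier}.
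\end{remark}

\subsection{The problem in the whole space}

For \eqref{eq:Rd} in $\Rd$ we assume
\begin{equation}\tag{A2}\label{A2}
\begin{gathered}
0\le\rho_0\in L^1\cap L^\infty(\Rd),\qquad M_0>0,\qquad 0\le V,W\in C^1(\Rd),\qquad W\text{ even},\\
\int_\Rd(V+W*\rho_0)\rho_0<\infty,\qquad
\underline\F:=\inf_u\int_\Rd\Big(Vu-\frac{u^m}{1-m}\Big)>-\infty ,
\end{gathered}
\end{equation}
where $u$ runs over bounded, compactly supported probability densities. To describe the limit we also ask that
\begin{equation}\tag{A3}\label{A3}
\lim_{|y|\to\infty}\ \sup_{|x|\le b}\frac{|\nabla W(x-y)|}{1+V(y)}=0\qquad\text{for every }b>0 .
\end{equation}
If \eqref{A3} holds and $\int(1+V)\,d\mu<\infty$, then
\[
\Upsilon[\mu](x)=V(x)+\int_\Rd\big(W(x-y)-W(y)\big)\,d\mu(y)
\]
is of class $C^1$. The term $W(y)$ only fixes an additive constant. The solution studied in \cite{CFG} is defined as a limit of solutions in balls, and this is the only property of it that we use.

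\begin{definition}\label{def:limit}
A \emph{limit solution} of \eqref{eq:Rd} is a limit in $C_{loc}([0,\infty);L^1_{loc}(\Rd))$ of solutions $\rho^k$ of \eqref{eq:ball}, extended by zero, with radii $R_k\to\infty$ and data
\[
\rho_0|_{B_{R_k}},\qquad V_k,\qquad K_k(x,y)=\eta_k(x)W(x-y)\eta_k(y)
\]
satisfying \eqref{A0}. We require that $0\le\eta_k\le1$, that $|V_k-V|\le\frac12V+C$ in $B_{R_k}$ with $C$ independent of $k$, and that on each bounded set $V_k=V$ and $\eta_k=1$ for all large $k$. The limit solution is called \emph{radial} if all these data are radial.
\end{definition}

\begin{theorem}[Partial mass concentration in $\Rd$]\label{th:Rd}
Assume \eqref{A2}, let $\rho$ be a limit solution, and let $t_n\to\infty$. There are a subsequence and a non-negative measure $\widehat\mu$, with $\int(1+V)\,d\widehat\mu<\infty$, such that
\[
\rho^{[n]}\to\widehat\mu\quad\text{in }C([0,1];W^{-1,1}_{loc}(\Rd))\text{ and weakly-$*$ in }L^\infty(0,1;\mathcal M(\Rd)).
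\]
If $V\to\infty$ at infinity, then $\widehat\mu(\Rd)=M_0$. If $\rho$ is radial and \eqref{A3} holds, then:
\begin{enumerate}
\item $\widehat\mu=\alpha\delta_0+\widehat\rho\,dx$ with $\alpha\ge0$. Either $\widehat\rho\equiv0$, or $\widehat\rho$ is positive and given by \eqref{eq:profile} on $\Rd\setminus\{0\}$. The second case holds whenever $V\to\infty$ at infinity.
\item $M^{[n]}\to\widehat M$ in $C_{loc}([0,1]\times(0,\infty))$ and pointwise in $[0,1]\times[0,\infty)$, and $\nabla\Upsilon[\rho^{[n]}]\to\nabla\Upsilon[\widehat\mu]$ in $C_{loc}([0,1]\times\Rd)$. Moreover $\widehat M\in C^2((0,\infty))$ solves \eqref{eq:mass} classically, hence in the viscosity sense.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:Rd}. In Appendix \ref{app:hyp} we check that the hypotheses of \cite{CFG} imply ours, so the theorem covers Theorem 2.13 and Propositions 6.12 and 6.13 of that paper. We do not repeat its construction of a solution in $\Rd$, nor its $H^2$ estimates at finite times. Section \ref{sec:ex} gives examples with $\alpha>0$.

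\section{Long-time behaviour in \texorpdfstring{$B_R$}{BR}}\label{sec:ball}

In this section \eqref{A0} holds and $\rho$ is a solution of \eqref{eq:ball}.

\subsection{The free energy controls the flux}

Let
\[
\F[u]=-\frac1{1-m}\int_{B_R}u^m+\int_{B_R}Vu+\frac12\iint_{B_R\times B_R} K(x,y)u(x)u(y)\,dx\,dy .
\]

\begin{lemma}\label{lem:energy}
For every $T>0$ we have
$\displaystyle\int_0^T\|J_t\|_{L^1(B_R)}^2\,dt\le M_0\big(\F[\rho_0]-\F[\rho_T]\big)$.
\end{lemma}

\begin{proof}
Since $\rho$ is bounded up to time $T$, we have $\nabla\rho=\frac1m\rho^{1-m}\nabla\rho^m$. Hence $\rho\in L^2(0,T;H^1)$, and $\partial_t\rho\in L^2(0,T;(H^1)')$ by \eqref{eq:weak}. Let $\F_\ee$ be $\F$ with $u^m$ replaced by $(u+\ee)^m$. Its first variation $\xi_\ee=\frac m{m-1}(\rho+\ee)^{m-1}+\Upsilon[\rho]$ lies in $L^2(0,T;H^1)$, and
\[
\nabla\xi_\ee=a_\ee J+(1-\rho a_\ee)\nabla\Upsilon[\rho],\qquad a_\ee=\rho^{1-m}(\rho+\ee)^{m-2}.
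\]
The usual chain rule in these spaces, obtained by mollifying in time, gives
\[
\F_\ee[\rho_0]-\F_\ee[\rho_T]=\int_0^T\!\!\int_{B_R}J\cdot\nabla\xi_\ee
=\int_0^T\!\!\int_{B_R}\Big(a_\ee|J|^2+(1-\rho a_\ee)\,J\cdot\nabla\Upsilon[\rho]\Big).
\]
On $\{\rho=0\}$ we have $J=0$ almost everywhere, and on $\{\rho>0\}$ we have $a_\ee\uparrow1/\rho$ as $\ee\downarrow0$. By monotone and dominated convergence,
\[
\F[\rho_0]-\F[\rho_T]=\int_0^T\!\!\int_{\{\rho_t>0\}}\frac{|J|^2}\rho .
\]
The Cauchy--Schwarz inequality in $x$ concludes the proof.
\end{proof}

\subsection{Radial densities with small flux}

The next lemma takes the place of the viscosity theory.

\begin{lemma}\label{lem:ode}
Let $u_n\ge0$ be radial and bounded in $L^1(B_b)$, with $u_n^m\in H^1(B_b)$. Let $\Upsilon_n,\Upsilon\in C^1(\overline{B_b})$ be radial, and suppose that
\[
\nabla\Upsilon_n\to\nabla\Upsilon\ \text{ uniformly},\qquad \nabla u_n^m+u_n\nabla\Upsilon_n\to0\ \text{ in }L^1(B_b).
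\]
Then a subsequence of $u_n$ converges locally uniformly in $\overline{B_b}\setminus\{0\}$ to a function $u$. Either $u\equiv0$, or $u>0$ and $u^{m-1}=h+\frac{1-m}m\Upsilon$ for a constant $h$.
\end{lemma}

\begin{proof}
Fix $0<a<b$. On $[a,b]$ the profile $w_n=u_n^m$ is absolutely continuous and
\begin{equation}\label{eq:ode}
w_n'=j_n-u_n\Upsilon_n',\qquad j_n\to0\ \text{ in }L^1(a,b).
\end{equation}
Since $u_n$ is bounded in $L^1(a,b)$, both $\min_{[a,b]}w_n$ and $\int_a^b|w_n'|$ are bounded. Hence $w_n$ and $u_n$ are uniformly bounded on $[a,b]$. By \eqref{eq:ode} again, the functions $w_n(r)-\int_a^rj_n$ are uniformly Lipschitz, and $\int_a^rj_n\to0$ uniformly. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with $w_n\to w=:u^m$ locally uniformly in $(0,b]$.

Passing to the limit in the integrated form of \eqref{eq:ode}, we find that $w\in C^1((0,b])$ and
\[
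w'=-u\Upsilon'=-(u^{1-m}\Upsilon')\,w .
\]
This is a linear equation for $w$ with a continuous coefficient, so $w$ vanishes everywhere or nowhere. In the second case $(u^{m-1})'=\frac{m-1}m\,w'/u=\frac{1-m}m\Upsilon'$.
\end{proof}

\subsection{A barrier for the mass}

It remains to exclude the case $u\equiv0$.

\begin{lemma}\label{lem:barrier}
Let the data be radial, and let $0<b<R$ and $A\ge M_0$ satisfy $\delta:=A-\int_{B_b}\rho_0>0$. Suppose that $|\nabla\Upsilon[\rho_t]|\le L$ in $B_b$ for all $t$. Then there is $c=c(d,m,b,L,\delta)>0$ such that
\[
\int_{B_{b/2}}\rho_t\le A-c\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
The function $g(r)=(H+\frac{1-m}mLr)^{-1/(1-m)}$ satisfies $(g^m)'=-Lg$. Choose $H>0$ so large that $\int_{B_b}g<\delta$, and set
\[
z(t,r)=\int_{B_r}\rho_t+\int_{B_b\setminus B_r}g-A,\qquad \sigma(r)=d\,|B_1|\,r^{d-1}.
\]
Then $z(0,\cdot)\le0$ and $z(\cdot,b)\le0$. Fix $T$. As $\rho$ is bounded up to time $T$ and $\int_{B_b}g<A$, there is $a\in(0,b/2)$ with $z(t,a)\le0$ for $t\le T$.

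We have $\partial_rz=\sigma(\rho-g)$. Radial test functions in \eqref{eq:weak} show that $z\in H^1((0,T)\times(a,b))$ and
\[
\frac{\partial_tz}\sigma=\partial_r\rho^m+\rho\,\partial_r\Upsilon[\rho]\le\partial_r(\rho^m-g^m)+L(\rho-g).
\]
Multiply by $z_+$, which vanishes at $r=a$ and $r=b$, and integrate by parts:
\[
\frac12\frac d{dt}\int_a^b\frac{z_+^2}\sigma\,dr
\le-\int_{\{z>0\}}\sigma(\rho^m-g^m)(\rho-g)\,dr+L\int_a^b\frac{z_+\partial_rz}\sigma\,dr
\le\frac{L(d-1)}{2a}\int_a^b\frac{z_+^2}\sigma\,dr .
\]
By Gr\"onwall's lemma, $z\le0$ on $[0,T]\times[a,b]$. At $r=b/2$ this is the claim with $c=\int_{B_b\setminus B_{b/2}}g$, which does not depend on $T$.
\end{proof}

\subsection{Passage to the limit. Proof of Theorem \ref{th:ball}}

We recall an elementary fact about finite signed measures on a closed ball $\overline{B_b}$:
\begin{equation}\label{eq:embed}
\mu_n\overset*\rightharpoonup0\quad\Longrightarrow\quad\|\mu_n\|_{W^{-1,1}(B_b)}\to0 .
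\end{equation}
Indeed, $\mu_n=\diver(G*\mu_n)$ with $G(x)=x/(d|B_1||x|^d)$. For a continuous field in place of $G$, the convolutions tend to zero pointwise and boundedly on $B_b$. Approximating $G$ by such fields in $L^1(B_{2b})$ gives $G*\mu_n\to0$ in $L^1(B_b)$.

\medskip
\textbf{Step 1. Choice of times and convergence.}
By H\"older's inequality, $\F[\rho_t]\ge-M_0^m|B_R|^{1-m}/(1-m)$. Lemma \ref{lem:energy} therefore gives $\int_0^\infty\|J_t\|_{L^1}^2\,dt<\infty$, and so
\[
\ee_n:=\int_{t_n}^{t_n+1}\|J_t\|_{L^1}\,dt\to0 .
\]
Choose $s_n\in[t_n,t_n+1]$ with $\rho_{s_n}^m\in H^1(B_R)$ and $\|J_{s_n}\|_{L^1}\le\ee_n$, and put $u_n=\rho_{s_n}$. Along a subsequence, $u_n$ converges weakly-$*$ on $\overline{B_R}$ to a measure $\widehat\mu$ of mass $M_0$. By \eqref{eq:weak}, for $t\in[0,1]$ and $\varphi\in C^1(\overline{B_R})$,
\begin{equation}\label{eq:osc}
\|\rho^{[n]}_t-u_n\|_{W^{-1,1}(B_R)}\le\ee_n,\qquad\Big|\int\varphi\,(\rho^{[n]}_t-u_n)\Big|\le\ee_n\|\nabla\varphi\|_{L^\infty}.
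\end{equation}
The first bound and \eqref{eq:embed} prove \eqref{eq:conv}. The second shows that
\begin{equation}\label{eq:tau}
\rho^{[n]}_{\tau_n}\overset*\rightharpoonup\widehat\mu\qquad\text{for every sequence }\tau_n\in[0,1].
\end{equation}

\textbf{Step 2. The profile.}
Let the data be radial. Since $K\in C^1$, we have $\nabla\Upsilon[u_n]\to\nabla\Upsilon[\widehat\mu]$ uniformly. By Lemma \ref{lem:ode}, the restriction of $\widehat\mu$ to $\overline{B_R}\setminus\{0\}$ has a density $\widehat\rho$, which is either zero or positive and given by \eqref{eq:profile}. Thus $\widehat\mu=\alpha\delta_0+\widehat\rho\,dx$.

Take $b<R$ with $\int_{B_b}\rho_0<M_0$. Lemma \ref{lem:barrier}, with $A=M_0$ and $L=\|\nabla V\|_{L^\infty}+M_0\|\nabla_xK\|_{L^\infty}$, gives
\[
\alpha\le\liminf_{n\to\infty}\int_{B_{b/2}}u_n<M_0 .
\]
Hence $\widehat\rho\not\equiv0$, and (i) is proved.

\smallskip
\textbf{Step 3. The mass function.}
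The measure $\widehat\mu$ charges no sphere of positive radius. So \eqref{eq:tau} gives $M^{[n]}(\tau_n,v_n)\to\widehat M(v)$ whenever $\tau_n\in[0,1]$ and $v_n\to v\in(0,R_v]$. This is locally uniform convergence, and at $v=0$ all the functions vanish.

By (i), $\partial_v\widehat M=\widehat\rho\in C^1((0,R_v])$, and differentiating \eqref{eq:profile} in $v$ gives \eqref{eq:mass}. A classical solution is a viscosity solution: at a point of contact with a test function, the first derivatives agree and the second derivatives are ordered. This proves (ii).

Finally, if $V$ and $K$ have compact support, then $\Upsilon[\widehat\mu]=0$ near $\partial B_R$. There $\widehat\rho^{\,m-1}=h$, which is (iii). \qed

\section{Long-time behaviour in \texorpdfstring{$\Rd$}{Rd}. Proof of Theorem \ref{th:Rd}}\label{sec:Rd}

We apply the same three lemmas to the approximations $\rho^k$. Their fluxes, potentials and free energies are denoted by $J^k$, $\Upsilon_k$ and $\F_k$. Constants $C$ are independent of $k$ and $t$.

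\smallskip
\textbf{Step 1. Uniform bounds.}
Fix $\lambda>0$ with $\lambda M_0\le1$ and $\lambda^{1-m}\le\frac14$. Add to $\lambda\rho^k_t$ a non-negative multiple of $\chi_{B_1}$ so as to obtain a probability density. Then \eqref{A2} gives
\[
\frac{\lambda^m}{1-m}\int(\rho^k_t)^m\le\lambda\int V\rho^k_t+\sup_{B_1}V-\underline\F .
\]
Dividing by $\lambda^m$ and using $V_k\ge\frac12V-C$, we get $\F_k[\rho^k_t]\ge\frac14\int V\rho^k_t-C$. Also $\F_k[\rho^k_0]\le C$ by \eqref{A2}. Lemma \ref{lem:energy} yields
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\int(1+V)\rho^k_t+\int_0^\infty\|J^k_t\|_{L^1}^2\,dt\le C .
\end{equation}

\textbf{Step 2. Choice of times and convergence.}
Along a subsequence in $k$, the functions $t\mapsto\|J^k_t\|_{L^1}$ converge weakly in $L^2(0,\infty)$ to some $f$. Since $\int_{t_n}^{t_n+1}f\to0$, we can choose $k_n\to\infty$ so fast that
\[
\ee_n:=\int_{t_n}^{t_n+1}\|J^{k_n}_t\|_{L^1}\,dt\to0,\qquad\sup_{t\le t_n+1}\|\rho^{k_n}_t-\rho_t\|_{L^1(B_n)}\to0 .
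\]
As before, take $s_n\in[t_n,t_n+1]$ such that $u_n=\rho^{k_n}_{s_n}$ satisfies $u_n^m\in H^1(B_{R_{k_n}})$ and $\|J^{k_n}_{s_n}\|_{L^1}\le\ee_n$. Along a subsequence, $u_n\overset*\rightharpoonup\widehat\mu$ in duality with $C_0(\Rd)$. By lower semicontinuity, $\widehat\mu$ and $\rho_t$ inherit the first bound in \eqref{eq:unif}.

The estimate \eqref{eq:osc} for $\rho^{k_n}$ and the choice of $k_n$ give \eqref{eq:tau} for $\rho$. Multiplying by a cut-off and using \eqref{eq:embed}, we obtain convergence in $C([0,1];W^{-1,1}_{loc}(\Rd))$. Weak-$*$ convergence in $L^\infty(0,1;\mathcal M(\Rd))$ follows from \eqref{eq:tau} by dominated convergence. If $V\to\infty$ at infinity, then $u_n$ is tight by \eqref{eq:unif}, and $\widehat\mu(\Rd)=\lim\int u_n=M_0$.

\smallskip
\textbf{Step 3. The profile and the mass function.}
Now let $\rho$ be radial and assume \eqref{A3}. For $|x|\le b$ and $k$ large,
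\begin{equation}\label{eq:drift}
\nabla\Upsilon_k[\rho^k_t](x)=\nabla V(x)+\int\nabla W(x-y)\,\eta_k(y)\rho^k_t(y)\,dy .
\end{equation}
By \eqref{A3} and \eqref{eq:unif}, this is bounded, and the contribution of $\{|y|>\ell\}$ tends to zero as $\ell\to\infty$, both uniformly in $k$, $t$ and $|x|\le b$. Since $\nabla W$ is uniformly continuous on compact sets, it follows that $\nabla\Upsilon_{k_n}[u_n]\to\nabla\Upsilon[\widehat\mu]$ uniformly on $B_b$. Lemma \ref{lem:ode}, applied for every $b$, gives the decomposition of $\widehat\mu$ and the alternative in (i).

Choose $b$ with $\int_{B_b}\rho_0<M_0$. As \eqref{eq:drift} is bounded, Lemma \ref{lem:barrier} applies to $\rho^k$ for large $k$, with $A=M_0$ and $c$ independent of $k$. Hence $\alpha<M_0$, and $\widehat\rho\not\equiv0$ whenever $\widehat\mu(\Rd)=M_0$. This completes (i).

The same tail estimate and \eqref{eq:tau} give the convergence of $\nabla\Upsilon[\rho^{[n]}]$. The rest of (ii) follows from \eqref{eq:tau} and (i), as in Step 3 of the proof of Theorem \ref{th:ball}. If $\widehat\rho\equiv0$, then $\widehat M$ is constant on $(0,\infty)$ and \eqref{eq:mass} is trivial. \qed

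\section{Examples with a Dirac mass}\label{sec:ex}

The quadratic kernel and the computation below come from \cite[Section 7]{CFG}, where they are applied to solutions of the Euler--Lagrange equation. By Theorem \ref{th:ball} they apply to every long-time limit.

\begin{corollary}
In Theorem \ref{th:ball}, let the data be radial and $K(x,y)=\frac12\eta(x)|x-y|^2\eta(y)$, where $\eta\in C_c^\infty(B_R)$ is radial, $0\le\eta\le1$, and $\eta=1$ on $B_{R/\sqrt2}$. Suppose that $V(0)=0$ and $V(x)\ge M_0|x|^2+V_0(x)$, with $V_0(x)>0$ for $x\ne0$. Then
\[
\widehat\rho\le\Big(\tfrac{1-m}mV_0\Big)^{-\frac1{1-m}},\qquad\text{and hence}\qquad
\alpha\ge M_0-\int_{B_R}\Big(\tfrac{1-m}mV_0\Big)^{-\frac1{1-m}} .
\]
\end{corollary}

\begin{proof}
Letting $x\to0$ in \eqref{eq:profile} gives $h+\frac{1-m}m\Upsilon[\widehat\mu](0)\ge0$. Since $\widehat\mu$ is radial and $\frac12(1-\eta(x))R^2\le|x|^2$,
\[
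\Upsilon[\widehat\mu](x)-\Upsilon[\widehat\mu](0)
=V(x)+\frac{\eta(x)|x|^2}2\int\eta\,d\widehat\mu-\frac{1-\eta(x)}2\int|y|^2\eta\,d\widehat\mu\ge V_0(x).
\]
Insert both inequalities in \eqref{eq:profile}.
\end{proof}

For instance, let $d\ge3$, $m<\frac{d-2}d$ and $V(x)=\beta\big(|x|^2-|x|^4/(2R^2)\big)$ with $\beta>2M_0$. Then \eqref{A1} holds, we may take $V_0=(\beta/2-M_0)|x|^2$, and $|x|^{-2/(1-m)}$ is integrable on $B_R$. For $\beta$ large we conclude that $0<\alpha<M_0$, for every bounded radial datum of mass $M_0$ and every limit $\widehat\mu$.

\appendix

\section{Well-posedness in \texorpdfstring{$B_R$}{BR}. Proof of Proposition \ref{prop:wp}}\label{app:wp}

We use the $H^{-1}$ method for uniqueness and a regularisation for existence; compare \cite{BS10} for degenerate diffusion. Fix $T$, and let $Q=(0,T)\times B_R$ and
\[
\mathcal W=L^2(0,T;H^1(B_R))\cap H^1(0,T;H^1(B_R)').
\]
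We need two classical facts.
\begin{itemize}
\item $\mathcal W$ embeds continuously in $C([0,T];L^2)$ and compactly in $L^2(Q)$ \cite{Lio69}.
\item A linear, uniformly parabolic equation in divergence form, with bounded measurable coefficients, no-flux condition and an $L^2$ datum, has a unique solution in $\mathcal W$ \cite[Theorem 10.9]{Bre11}. The energy estimate bounds its norm in terms of $T$, the datum and the bounds on the coefficients.
\end{itemize}

\textbf{Step 1. Uniqueness.}
Let $\rho,\bar\rho$ be two solutions, both bounded by $N$ on $Q$. The difference $w=\rho-\bar\rho$ has mean zero, so we can solve $-\Delta\psi=w$ with Neumann conditions. We have $(\rho^m-\bar\rho^m)w\ge mN^{m-1}w^2$ and $\|\rho\nabla\Upsilon[\rho]-\bar\rho\nabla\Upsilon[\bar\rho]\|_{L^2}\le C\|w\|_{L^2}$. Testing the difference of the equations with $\psi$ gives
\[
\frac12\frac d{dt}\|\nabla\psi\|_{L^2}^2\le-mN^{m-1}\|w\|_{L^2}^2+C\|w\|_{L^2}\|\nabla\psi\|_{L^2}\le C'\|\nabla\psi\|_{L^2}^2 .
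\]
Hence $w=0$. For radial data, the composition of a solution with an orthogonal map is again a solution, so the solution is radial.

\smallskip
\textbf{Step 2. A regularised problem.}
Assume \eqref{A1} and fix $\ee\in(0,1)$. Put $\Lambda=\|\Delta V\|_{L^\infty}+M_0\|\Delta_xK\|_{L^\infty}$ and $N(t)=\|\rho_0\|_{L^\infty}e^{\Lambda t}$. The set
\[
\mathcal C=\Big\{u\in L^2(Q):0\le u_t\le N(t)\text{ and }\textstyle\int u_t=M_0\text{ for a.e. }t\Big\}
\]
is non-empty, closed and convex. For $u\in\mathcal C$, let $\rho=Su\in\mathcal W$ solve the linear no-flux problem
\[
\partial_t\rho=\diver(D\nabla\rho+\rho E),\qquad D=m(u+\ee)^{m-1},\qquad E=\nabla\Upsilon[u],
\]
with datum $\rho_0$. This problem conserves mass. Since $E\cdot\nu=0$ and $\diver E\le\Lambda$, both $w=\rho_-$ and $w=(\rho-N)_+$ satisfy
\[
\frac12\frac d{dt}\int w^2\le-\int D|\nabla w|^2-\int w\,E\cdot\nabla w\le C\int w^2 .
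\]
They vanish initially, hence always. So $S$ maps $\mathcal C$ into a subset of $\mathcal C$ that is bounded in $\mathcal W$, and thus precompact in $L^2(Q)$.

If $u_i\to u$ in $\mathcal C$, the coefficients converge boundedly and in measure. Every weak limit point of $Su_i$ in $\mathcal W$ then solves the problem defining $Su$, so $S$ is continuous. Schauder's theorem gives a fixed point $\rho_\ee$, whose flux is $\nabla(\rho_\ee+\ee)^m+\rho_\ee\nabla\Upsilon[\rho_\ee]$.

\smallskip
\textbf{Step 3. The limit $\ee\to0$.}
Testing with $(\rho_\ee+\ee)^m$ gives
\[
\frac12\int_Q|\nabla(\rho_\ee+\ee)^m|^2\le\int_{B_R}\frac{(\rho_0+1)^{m+1}}{m+1}+\frac12\int_Q\rho_\ee^2\,|\nabla\Upsilon[\rho_\ee]|^2\le C .
\]
As $0\le\rho_\ee\le N(T)$, the family $\rho_\ee$ is bounded in $\mathcal W$. A subsequence converges to some $\rho$ weakly in $\mathcal W$ and strongly in $L^2(Q)$, and then $(\rho_\ee+\ee)^m\rightharpoonup\rho^m$ in $L^2(0,T;H^1)$. The limit satisfies \eqref{eq:weak} on $[0,T]$. By Step 1, the solutions obtained for different $T$ agree. \qed

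\section{Comparison of the hypotheses in \texorpdfstring{$\Rd$}{Rd}}\label{app:hyp}

Here (H1)--(H8) are the hypotheses of \cite[Section 2.2]{CFG}. Hypothesis (H1) gives $\underline\F>-\infty$. By (H3)--(H5), $\rho_0$ has a finite second moment and $V,W$ grow at most quadratically. By (H6), $\Delta V$ and $\Delta W$ are bounded, so $V,W\in C^1$. Hence \eqref{A2} holds. Hypotheses (H7) and (H8) say that $|\nabla W|=o(V)$ at infinity and that $V(y-x)\le C_b(1+V(y))$ for $|x|\le b$. Together they give \eqref{A3}. We do not use the restriction (H2) on $m$.

The solution $\rho^{\infty,1}$ of \cite{CFG} is by definition an iterated limit in $C_{loc}([0,\infty);L^2_{loc}(\Rd))$ of solutions in balls. First $R\to\infty$, and then the cut-off $\eta$ is dilated. A diagonal sequence gives a single limit. The potentials $V_R$ used there satisfy $V_R=V$ in $B_{R-1}$ and $|\nabla V_R|\le C|\nabla V|$. The only point of Definition \ref{def:limit} left to check is $|V_R-V|\le\frac12V+C$.

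On the ball of centre $x$ and radius $r$, write $V=H+w$, where $H\ge0$ is harmonic and $w=0$ on the boundary. Since $\Delta V$ is bounded, $|w(x)|\le Cr^2$ and $|\nabla w(x)|\le Cr$. Since $H\ge0$, $|\nabla H(x)|\le dH(x)/r$. Therefore $|\nabla V(x)|\le C(V(x)/r+r)$. Taking $r=\sqrt{1+V(x)}$, we see that $|\nabla V|\le C\sqrt{1+V}$, so $\sqrt{1+V}$ is Lipschitz. Integrating $\nabla(V_R-V)$ along rays across $B_R\setminus B_{R-1}$ gives
\[
|V_R-V|\le C\sqrt{1+V}\le\tfrac12V+C' .
\]

\end{document}
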